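\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{\textbf{Prescribed sequences of local times and upcrossing times for every transient nearest neighbor random walk}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a transient nearest neighbor random walk on the half line. At each site, prescribe the value of either the local time or the upcrossing time, together with a set of admissible values for the other. The values may be of any size and may depend on the site in any way. We give a necessary and sufficient condition for the prescription to be met at infinitely many sites, with no further assumption on the walk. The condition is the divergence of a series whose terms come from a finite rational recursion. We also give an elementary series whose divergence is always sufficient, and is necessary under a one-sided regularity condition. For constant values, our results remove the monotonicity and growth hypotheses from a theorem of H.-M. Wang and L. Wang. They also give the limsup of the local time along the cutpoints, which was asked for by Cs\'aki, F\"oldes and R\'ev\'esz.
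\end{abstract}

\section{Introduction}\label{s1}

This paper determines when the local time or the upcrossing time of a random walk on $\mathbb Z_+=\{0,1,2,\dots\}$ agrees with a given sequence at infinitely many sites. The walk $X=\{X_k\}_{k\ge0}$ starts from $0$. It jumps from $x$ to $x+1$ with probability $p_x$ and to $x-1$ with probability $q_x=1-p_x$, where $p_0=1$ and $0<p_x<1$ for $x\ge1$. Put
\[
\rho_x=\frac{q_x}{p_x},\qquad D(x)=1+\sum_{j=1}^\infty\rho_{x+1}\cdots\rho_{x+j},\qquad \delta_x=\frac1{D(x)},\qquad t_x=\sum_{k=0}^{x-1}\delta_k .
\]
The walk is transient exactly when $D(0)<\infty$ (see \cite[Part I, \S12]{c}), and \emph{we assume transience throughout}. Then $0<\delta_x<1$ and $t_x\to\infty$.

\begin{definition}
The local time $\xi(x)$ is the total number of visits to $x$, and the upcrossing time $\xi(x,\uparrow)$ is the total number of jumps from $x$ to $x+1$. Let
\[
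C(A,B)=\{x\ge1:\ \xi(x)\in A,\ \xi(x,\uparrow)\in B\}.
\]
We omit the braces around singletons and write $*$ for no restriction. The sites in $C(*,1)$ and $C(1,1)$ are the cutpoints and the strong cutpoints. The set $C_w$ of weak cutpoints consists of those $x\ge1$ for which $x-1$ is not visited after the first visit to $x+1$.
\end{definition}

For $x\ge1$ and $a\ge b\ge1$, it is shown in \cite{ww} that
\begin{equation}\label{law}
\PP(\xi(x)=a,\ \xi(x,\uparrow)=b)=\binom{a-1}{b-1}p_x^bq_x^{a-b}\,\delta_x(1-\delta_x)^{b-1}.
\end{equation}

James, Lyons and Peres \cite{jlp} found a transient walk with finitely many cutpoints. Cs\'aki, F\"oldes and R\'ev\'esz \cite{cfrc} then related the number of cutpoints to the series
\begin{equation}\label{old}
\sum_{n=2}^\infty\frac1{D(n)\log n}
\end{equation}
and posed four problems. The first three concern the sets
\begin{equation}\label{sets}
C(A,b)\ \ (\emptyset\ne A\subseteq\{b,b+1,\dots\}),\qquad C(a,B)\ \ (\emptyset\ne B\subseteq\{1,\dots,a\}),\qquad C_w,
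\end{equation}
and are addressed by the following result.

\medskip
\noindent{\bf Theorem A} (Wang and Wang \cite[Theorem 1]{ww}). {\it Let $\rho_k$ be eventually increasing with limit $1$. If \eqref{old} converges, each set in \eqref{sets} is almost surely finite. If \eqref{old} diverges and $D(n)=O(n\log n)$, each of them is almost surely infinite.}
\medskip

Wang \cite{w} gave a parallel criterion for the visits of a branching process with immigration to a fixed level. Cutpoints of more general processes are studied by Lo, Menshikov and Wade \cite{lmw} and by Halberstam and Hutchcroft \cite{hh}. In all these works the value asked for is fixed. For values that grow with the site, the results we know concern inequalities. In particular, \cite{cfrb} gives an upper class test for the local time of Bessel-like walks. It rests on a strong approximation with error $O(x^{1/2}\log x)$, which cannot detect an equality $\xi(x)=a_x$.

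We allow arbitrary transition probabilities and arbitrary sequences of values.

\begin{definition}\label{pres}
A \emph{prescription} is a sequence of events $\Gamma_x$, $x\ge1$, with scales $h_x$, of one of the following two types:
\begin{align*}
\text{(U)}\qquad&\Gamma_x=\{\xi(x,\uparrow)=b_x,\ \xi(x)\in A_x\},&&h_x=b_x/D(x);\\
\text{(L)}\qquad&\Gamma_x=\{\xi(x)=a_x,\ \xi(x,\uparrow)\in B_x\},&&h_x=\lceil p_xa_x\rceil/D(x).
\end{align*}
Here $a_x,b_x$ are arbitrary positive integers and $A_x,B_x$ are arbitrary, possibly empty, sets of positive integers. We write $C=\{x\ge1:\Gamma_x\text{ occurs}\}$ and $\pi_x=\PP(\Gamma_x)$.
\end{definition}

The numbers $\pi_x$ are given by \eqref{law}, and $\pi_x\le\delta_x\le h_x$. Divide the sites into the finite nonempty \emph{blocks}
\[
V_k=\{x\ge1:\ k\le t_x<k+1\},\qquad k\ge0.
\]
A dyadic interval is an interval $[i2^{-n},(i+1)2^{-n})$ with $i,n\in\mathbb Z_+$. Let $I_x$ be the shortest dyadic interval that contains $t_x$ and has length at least $\bar h_x:=h_x\wedge1$. If a dyadic interval $I$ contains no $I_x$, put $W(I)=0$. Otherwise, with $I',I''$ the two halves of $I$, put
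\begin{equation}\label{rec}
W(I)=\frac{|I|\,w}{|I|+w},\qquad\text{where}\quad w=W(I')+W(I'')+\sum_{x:\,I_x=I}\pi_x .
\end{equation}
This defines $W_k:=W([k,k+1))$ in finitely many steps.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for every transient walk and every prescription,
\begin{equation}\label{block}
c^{-1}W_k\le\PP(C\cap V_k\ne\emptyset)\le c\,W_k,\qquad k\ge0 .
\end{equation}
Almost surely, $|C|<\infty$ if $\sum_kW_k<\infty$, and $|C|=\infty$ if $\sum_kW_k=\infty$.
\end{theorem}

In most applications the recursion can be avoided. Set
\[
\Phi(x)=\frac1{D(x)\pi_x}+\log^+\frac1{h_x}\in[1,\infty].
\]

\begin{theorem}\label{series}
Consider any transient walk and any prescription, and the series
\begin{equation}\label{new}
\sum_{x=1}^\infty\frac1{D(x)\Phi(x)} .
\end{equation}
\begin{enumerate}
\item[\rm(i)] If \eqref{new} diverges, then $|C|=\infty$ almost surely.
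\item[\rm(ii)] Suppose that, for some $K$ and $x_0$, either $\Phi(x)\le K\Phi(y)$ for all $x_0\le x<y$ with $t_y-t_x\le3$, or $\Phi(y)\le K\Phi(x)$ for all such $x,y$. If \eqref{new} converges, then $|C|<\infty$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis of (ii) holds whenever $\Phi$ is comparable to an eventually monotone sequence. For the event $\xi(x,\uparrow)=b_x$ with $b_x\le D(x)$, the series \eqref{new} is comparable to
\[
\sum_x\frac1{D(x)\,(1+\log(D(x)/b_x))},
\]
so this is the exact test when $b_x/D(x)$ is monotone. It is an analogue, for equalities, of Spitzer's test for planar Brownian motion \cite{sp}. If instead $\inf_xh_x>0$, then \eqref{new} is comparable to $\sum_x\pi_x$. Hence, for such large values, $C$ is infinite exactly when $\EE|C|=\infty$, with no regularity assumption.
\end{remark}

For constant values we obtain the following strengthening of Theorem A.

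\begin{corollary}\label{const}
\begin{enumerate}
\item[\rm(i)] For every transient walk, almost surely, $C_w$ is infinite if and only if $C(*,1)$ is infinite.
\item[\rm(ii)] Suppose $\inf_{x\ge1}p_xq_x>0$. Then either each set in \eqref{sets} is almost surely finite, or each is almost surely infinite. The latter holds whenever \eqref{old} diverges.
\item[\rm(iii)] If in addition $p_x\ge1/2$ for all large $x$, these sets are almost surely finite if and only if \eqref{old} converges.
\end{enumerate}
\end{corollary}

The fourth problem in \cite{cfrc} asks for the limsup of the local time restricted to the cutpoints. This is a question about site-dependent sets $A_x$.

\begin{corollary}\label{four}
Suppose $q_x\to q\in(0,1/2]$ and \eqref{old} diverges. Then, for each $b\ge1$,
\[
\limsup_{x\to\infty,\ x\in C(*,b)}\frac{\xi(x)}{\log t_x}=\frac1{\log(1/q)}\qquad\text{almost surely.}
\]
\end{corollary}

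Next we apply Theorem \ref{series} to the two concrete walks studied in \cite{ww}.

\begin{corollary}\label{ex}
The following statements hold almost surely for each given sequence $(a_x)$ of positive integers.
\begin{enumerate}
\item[\rm(i)] Let $p_x=\frac12+\frac1{2x}$ for $x\ge2$, and put $f_\lambda(x)=2x(\log\log x+\lambda\log\log\log x)$. If $a_x\le f_1(x)$ for large $x$, then $\xi(x)=a_x$ infinitely often. If $a_x\ge f_\lambda(x)$ for some $\lambda>1$ and all large $x$, then $\xi(x)=a_x$ only finitely often.
\item[\rm(ii)] Let $\beta>1$, $\lambda\ge0$, and for large $x$ let
\[
p_x=\frac12+\frac1{4x}\Big(1+\frac1{(\log\log x)^\beta}\Big),\qquad a_x=\big\lceil x^{1-(\log\log x)^{-\lambda}}\big\rceil .
\]
Then $\xi(x)=a_x$ infinitely often if and only if $\lambda\ge\beta-1$.
\end{enumerate}
\end{corollary}

For the walk in (i), \cite[Theorem 7.1]{cfrb} shows that $\xi(x)\ge f_\lambda(x)$ infinitely often if and only if $\lambda\le2$. So for $1<\lambda\le2$ the local time exceeds $\lceil f_\lambda(x)\rceil$ infinitely often but equals it only finitely often.

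The last result shows that neither elementary series can replace the recursion \eqref{rec} in general.

\begin{proposition}\label{counter}
There is a transient walk with $\rho_x\to1$ that almost surely has infinitely many cutpoints, although both \eqref{old} and the series \eqref{new} for cutpoints converge.
\end{proposition}

\begin{remark}
We estimate hitting probabilities by the first entrance and second moment method of Benjamini, Pemantle and Peres \cite{bpp}. Expressing such a probability by the conductance of a tree goes back to Lyons \cite{l}, and the comparison of dyadic and Euclidean energies is as in Pemantle and Peres \cite{pp}. Two facts specific to our problem make these tools apply. First, a prescribed value, however large, is met only a bounded expected number of times in the range where the upcrossing times are strongly dependent (Lemma \ref{near}). Second, the random extent of that range can be replaced by $h_x$, even when $A_x$ or $B_x$ contains only atypical values (Lemma \ref{scale}). When neither coordinate is prescribed exactly, Proposition \ref{bc} below still gives a zero-one law, but we do not evaluate the block probabilities.
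\end{remark}

\noindent{\bf Outline of the paper.} Section \ref{s2} describes the chain of upcrossing times and interprets $W_k$ as a conductance. Section \ref{s3} proves a Borel--Cantelli lemma for blocks, and Section \ref{s4} studies the dependence inside one block. Theorems \ref{main} and \ref{series} are proved in Sections \ref{s5} and \ref{s6}, and the remaining statements in Section \ref{s7}.

\medskip
\noindent{\it Notations:} In Sections \ref{s2}--\ref{s6}, the letter $c$ denotes positive absolute constants, not always the same, and $f\asymp g$ means $c^{-1}g\le f\le cg$. In Section \ref{s7}, constants may depend on the walk and the prescription.

\section{Auxiliary results}\label{s2}

\subsection{The chain of upcrossing times}

Let $r_0=1$, $r_x=\rho_1\cdots\rho_x$ and $R_x=\sum_{k\ge x}r_k$. Then $\delta_x=r_x/R_x$ and $R_y/R_x=\prod_{k=x}^{y-1}(1-\delta_k)$ for $x<y$. Since $R_y\to0$, we have $t_y\to\infty$. Also
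\begin{equation}\label{Rt}
1-e^{-(t_y-t_x)}\le1-R_y/R_x\le t_y-t_x .
\end{equation}
By the gambler's ruin formula, the walk started at $z\in[x,y]$ hits $y$ before $x$ with probability $(R_x-R_z)/(R_x-R_y)$, and it ever hits $x$ with probability $R_z/R_x$.

Put $Z_x=\xi(x,\uparrow)-1$, so that $\xi(x)=Z_{x-1}+Z_x+1$ for $x\ge1$. The sequence $(Z_x)_{x\ge0}$ is a Markov chain with $\PP(Z_x=j)=\delta_x(1-\delta_x)^j$; see \cite[Lemma 3.1]{cfra} or \cite[Section 4]{ww}. Let
\[
g_x=D(x)/p_x=D(x-1)+D(x)-1 .
\]
Then \eqref{law} becomes
\begin{equation}\label{pair}
\PP(Z_{x-1}=i,\ Z_x=j)=\binom{i+j}{i}\frac{(D(x-1)-1)^i\,(D(x)-1)^j}{g_x^{\,i+j+1}} .
\end{equation}
In particular $\PP(\xi(x)=a)=g_x^{-1}(1-g_x^{-1})^{a-1}\le\delta_x$.

Every sequence $D(x)>1$ with $\sum1/D(x)=\infty$ belongs to a transient walk. Indeed, with $\rho_x=(D(x-1)-1)/D(x)$, the numbers $r_xD(x)$ decrease by $r_x$ at each step and tend to $0$. By the symmetry of \eqref{pair}, the reversed chain $(Z_y,\dots,Z_x)$ therefore has the law of the chain associated with the reversed string $D(y),\dots,D(x)$. So each statement about $Z_y$ given $Z_x$ has a mirror image. We refer to this as \emph{reflection}.

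The next lemma is a convenient form of the two-point law computed in \cite{ww}. Geometric variables take values in $\mathbb Z_+$.

\begin{lemma}\label{trans}
For $0\le x<y$, put
\[
\sigma=1-\frac{R_y}{R_x},\qquad \eta=\frac{\delta_x}{\sigma}\,\frac{R_y}{R_{x+1}},\qquad m=\sigma(D(y)-1).
\]
Given $Z_x=j$, the variable $Z_y$ has the law of $G_0+\sum_{l=1}^j\varepsilon_lG_l$. Here all variables are independent, the $G_l$ are geometric with mean $m$, and the $\varepsilon_l$ are Bernoulli with mean $\eta$.
\end{lemma}

\begin{proof}
Given $Z_x=j$, the path above $x$ consists of $j+1$ independent pieces started at $x+1$. The first $j$ are conditioned to return to $x$, and the last is conditioned not to. The last piece reaches $y$. Each of the others reaches $y$ with probability $(\delta_x/\sigma)(R_y/R_x)/(R_{x+1}/R_x)=\eta$.

From $y$, the unconditioned walk steps up and later returns to $y$ with probability $p_y(1-\delta_y)$. It steps up and never returns with probability $p_y\delta_y$. It reaches $x$ before returning to $y$ with probability
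\[
\frac{q_yr_{y-1}}{R_x-R_y}=p_y\delta_y\frac{1-\sigma}{\sigma}.
\]
The last two outcomes end the piece and have total probability $p_y\delta_y/\sigma$. Hence the number of returning upward excursions from $y$ in a piece that reaches $y$ is geometric with mean $m$, independently of how the piece ends. The sum of these numbers is $Z_y$.
\end{proof}

\subsection{Conductances and energies}

Fix a block $V=V_k$. For nonnegative weights $\mu=(\mu_x)_{x\in V}$, put $|\mu|=\sum_x\mu_x$ and $\mu(I)=\sum_{x:I_x\subseteq I}\mu_x$. Define
\[
\cT(\mu)=\sum_I\frac{\mu(I)^2}{|I|},
\]
where $I$ runs over the dyadic subintervals of $[k,k+1)$.

\begin{lemma}\label{net}
{\rm(i)} There are weights $0\le\mu_x\le\pi_x$ with $|\mu|=W_k$ and $\cT(\mu)\le|\mu|$.

{\rm(ii)} If $0\le\mu_x\le\pi_x$ and $\cT(\mu)\le K|\mu|$, then $|\mu|\le(K+1)W_k$.
\end{lemma}

\begin{proof}
We may discard the sites with $\pi_x=0$ and assume that some site remains. Form the finite tree of dyadic subintervals of $[k,k+1)$ containing some $I_x$. Join each $I$ to its parent by an edge of conductance $|I|$, where the parent of $[k,k+1)$ is a source. For each $x$, join $I_x$ to a common sink by an edge of conductance $\pi_x$. By the series and parallel laws, \eqref{rec} says that $W_k$ is the effective conductance from source to sink.

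A flow is determined by its values $\mu_x$ on the edges into the sink. Its strength is $|\mu|$ and its energy is $\cT(\mu)+\sum_x\mu_x^2/\pi_x$. The current produced by a unit voltage has strength and energy $W_k$. It satisfies $0\le\mu_x\le\pi_x$ because all voltages lie in $[0,1]$. This proves (i). In (ii), Thomson's principle gives $|\mu|^2/W_k\le\cT(\mu)+\sum_x\mu_x^2/\pi_x\le(K+1)|\mu|$.
\end{proof}

We compare $\cT$ with
\[
\cE(\mu)=\sum_{x,y\in V}\frac{\mu_x\mu_y}{|t_x-t_y|\vee\bar h_x\vee\bar h_y},\qquad
\cE_0(\mu)=\sum_{\substack{x,y\in V\\ t_y-t_x\ge2(h_x\vee h_y)}}\frac{\mu_x\mu_y}{t_y-t_x}.
\]

\begin{lemma}\label{energy}
We have $\frac12\cT(\mu)\le\cE(\mu)\le6\cT(\mu)$. If $\mu_x\le\delta_x$ for all $x$, then $\cE_0(\mu)\le\cE(\mu)\le2\cE_0(\mu)+10|\mu|$.
\end{lemma}

\begin{proof}
Let $d(x,y)$ be the denominator in $\cE$. The dyadic intervals containing $I_x\cup I_y$ have distinct lengths, all at least $d(x,y)$. The sum of their reciprocal lengths is thus at most $2/d(x,y)$, which gives $\cT\le2\cE$.

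If $2^{-n-1}<d(x,y)\le2^{-n}$, then $I_x$ and $I_y$ lie in equal or adjacent dyadic intervals of length $2^{-n}$. These pairs contribute at most $3\cdot2^{n+1}\sum_{|I|=2^{-n}}\mu(I)^2$ to $\cE$. Summing over $n$ gives $\cE\le6\cT$.

The pairs with $|t_x-t_y|\ge2(h_x\vee h_y)$ contribute exactly $2\cE_0$ to $\cE$. For the other pairs, assume by symmetry that $h_y\le h_x$. Then $[t_y,t_{y+1})\subseteq[t_x-2\bar h_x,t_x+3\bar h_x]$. For fixed $x$ these $y$ have total weight at most $5\bar h_x$, while $d(x,y)\ge\bar h_x$. So the other pairs contribute at most $10|\mu|$.
\end{proof}

\section{A Borel--Cantelli lemma for blocks}\label{s3}

\begin{proposition}\label{bc}
For each $k$, let $H_k$ be an event determined by $(\xi(x),\xi(x,\uparrow))_{x\in V_k}$. If $\sum_k\PP(H_k)=\infty$, then almost surely infinitely many $H_k$ occur.
\end{proposition}

\begin{proof}
We use the classical method of polynomial eigenfunctions; see for instance \cite{dks}. Let $\Pi$ be the operator $\Pi f(i)=\EE(f(Z_x)\mid Z_{x-1}=i)$ between the $L^2$ spaces of the laws of $Z_x$ and $Z_{x-1}$. Given $Z_{x-1}=i$, the variable $Z_x$ is a sum of $i+1$ independent geometric variables with mean $m=\delta_{x-1}(D(x)-1)$. Its $d$-th factorial moment is $m^d(i+1)\cdots(i+d)$. So $\Pi$ preserves the degree $d$ of a polynomial and multiplies its leading coefficient by $m^d$. By reflection, the same holds for the adjoint $\Pi^*$, with $m^*=\delta_x(D(x-1)-1)$ in place of $m$.

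Since $\Pi^*\Pi$ is self-adjoint, the orthogonal polynomials of the law of $Z_x$ are eigenfunctions of it, with eigenvalues $(mm^*)^d$. They form a basis, because this law has an exponential moment. As $mm^*=(1-\delta_{x-1})(1-\delta_x)\le e^{-\delta_{x-1}}$, the norm of $\Pi$ on functions of mean zero is at most $e^{-\delta_{x-1}/2}$.

Now let $x\le y$, $H\in\sigma(Z_0,\dots,Z_x)$ and $H'\in\sigma(Z_y,Z_{y+1},\dots)$. Composing the above bounds and using the Markov property, we get
\[
|\PP(H\cap H')-\PP(H)\PP(H')|\le e^{-(t_y-t_x)/2}\sqrt{\PP(H)\PP(H')}.
\]
For $l\ge k+2$, take $x=\max V_k$ and $y=\min V_l-1$, so that $t_y-t_x\ge l-k-2$. This gives
\[
|\PP(H_k\cap H_l)-\PP(H_k)\PP(H_l)|\le e^{1-|l-k|/2}\sqrt{\PP(H_k)\PP(H_l)},
\]
which is also true, trivially, for $|l-k|\le1$. Hence $N_n=\sum_{k\le n}1_{H_k}$ satisfies $\operatorname{Var}N_n\le c\,\EE N_n$. By Chebyshev's inequality, $\PP(N_n\le\frac12\EE N_n)\to0$. Since $N_n$ is nondecreasing, it tends to infinity almost surely.
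\end{proof}

\section{Conditional probabilities and dependence inside a block}\label{s4}

\subsection{Estimates that are uniform in the values}

\begin{lemma}\label{two}
Let $0\le x<y$ and suppose $S:=t_{y+1}-t_x\le1$. For $j,n\ge0$, put $u=(j+1)\delta_x$ and $v=(n+1)\delta_y$. Then
\begin{equation}\label{conc}
\PP(Z_y=n\mid Z_x=j)\le\frac{3\delta_y}{\sqrt{S(u\wedge1)}} .
\end{equation}
If moreover $S\ge2(u\vee v)$, then
\begin{equation}\label{far}
\frac{e^{-2}}S\le\frac{\PP(Z_y=n\mid Z_x=j)}{\PP(Z_y=n)}\le\frac{2e}S .
\end{equation}
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{trans}. Put $\tau=1-R_{y+1}/R_x=\delta_y+\sigma(1-\delta_y)$. By \eqref{Rt}, $S/2\le\tau\le S$. Also
\begin{equation}\label{ids}
1+m=\frac{\tau}{\delta_y},\qquad \eta m=\frac{\delta_x}{\delta_y}\,\frac{R_{y+1}}{R_{x+1}} .
\end{equation}
Thus $\PP(G_0=n)=(\delta_y/\tau)(1-\delta_y/\tau)^n$ and $\PP(\varepsilon_lG_l>0)=\eta m/(1+m)\le\delta_x/\tau$. Therefore
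\begin{equation}\label{sand}
\frac{\delta_y}\tau\Big(1-\frac{\delta_y}\tau\Big)^n\Big(1-\frac{\delta_x}\tau\Big)^j\le\PP(Z_y=n\mid Z_x=j)\le\frac{\delta_y}\tau .
\end{equation}
If $S\ge2(u\vee v)$, then $\delta_x/\tau\le1/(j+1)$ and $\delta_y\le\delta_y/\tau\le1/(n+1)$. Each of the two powers in \eqref{sand} is then at least $e^{-1}$, and $e^{-1}\delta_y\le\PP(Z_y=n)\le\delta_y$. This proves \eqref{far}.

For $S\ge1/2$, \eqref{conc} follows from \eqref{sand}. For $S<1/2$ we use
\begin{equation}\label{nb}
\PP(G_1+\dots+G_k=n)\le(km(1+m))^{-1/2},\qquad k\ge1 .
\end{equation}
This is clear for $k=1$. For $k\ge2$, Fourier inversion bounds the left side by
\begin{align*}
\frac1{2\pi}\int_{-\pi}^\pi\frac{ds}{(1+4m(1+m)\sin^2\frac s2)^{k/2}}
&\le\frac1{2\pi}\int_{-\pi}^\pi\frac{ds}{1+2km(1+m)\sin^2\frac s2}\\
&=(1+2km(1+m))^{-1/2}.
\end{align*}
The binomial variable $L=\sum_{l=1}^j\varepsilon_l$ satisfies
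\begin{equation}\label{bin}
\EE\frac1{1+L}=\int_0^1(1-\eta s)^j\,ds\le\frac1{(j+1)\eta}.
\end{equation}
Apply \eqref{nb} with $k=1+L$, and then Jensen's inequality and \eqref{ids}. Since $R_{y+1}/R_{x+1}\ge1-S\ge1/2$, we obtain
\[
\PP(Z_y=n\mid Z_x=j)\le\big((j+1)\eta m(1+m)\big)^{-1/2}\le\frac{2\delta_y}{\sqrt{uS}} .\qedhere
\]
\end{proof}

\begin{lemma}\label{near}
For any prescription, any $x\ge1$ and any $i,j\ge0$, with $u=(j+1)\delta_x$ and $v=(i+1)\delta_{x-1}$, we have
\[
\sum_{\substack{y\ge x+2\\ t_y-t_x\le(2u)\wedge1}}\PP(\Gamma_y\mid Z_x=j)\le c,\qquad
\sum_{\substack{1\le y\le x-2\\ t_x-t_y\le(2v)\wedge1}}\PP(\Gamma_y\mid Z_{x-1}=i)\le c .
\]
\end{lemma}

\begin{proof}
For $z>x$, let $Q_z=\max_n\PP(Z_z=n\mid Z_x=j)$. For type (U), $\PP(\Gamma_y\mid Z_x=j)\le Q_y$. For type (L), put $w=(D(y)-1)/g_y$. By \eqref{pair} and the Markov property,
\begin{align*}
\PP(\xi(y)=a\mid Z_x=j)&=\sum_{l+n=a-1}\PP(Z_{y-1}=l\mid Z_x=j)\binom{a-1}{l}w^n(1-w)^{l+1}\\
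&\le Q_{y-1}.
\end{align*}
In both cases the first sum is at most the sum of $Q_z$ over $z>x$ with $t_z-t_x\le(2u)\wedge1$. The last such $z$ contributes at most $1$. By \eqref{conc}, the others contribute at most
\[
\frac3{\sqrt{u\wedge1}}\sum_z\frac{t_{z+1}-t_z}{\sqrt{t_{z+1}-t_x}}\le\frac3{\sqrt{u\wedge1}}\int_0^{(2u)\wedge1}\frac{ds}{\sqrt s}\le c .
\]
For the second sum, reflection gives, for both types,
\[
\PP(\Gamma_y\mid Z_{x-1}=i)\le\max_n\PP(Z_y=n\mid Z_{x-1}=i)\le\frac{3\delta_y}{\sqrt{(t_x-t_y)(v\wedge1)}},
\]
and the same comparison with an integral applies.
\end{proof}

\subsection{Replacing the random scales by $h_x$}

Lemma \ref{two} involves the random scales $(Z_x+1)\delta_x$ to the right of $x$ and $(Z_{x-1}+1)\delta_{x-1}$ to its left. We compare them with $h_x$ through
\[
Y_x^+=\frac{(Z_x+1)\delta_x}{h_x},\qquad Y_x^-=\frac{(Z_{x-1}+1)\delta_{x-1}+\delta_x}{h_x+\delta_{x-1}} .
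\]
Let $\Gamma_x^\circ$ be $\{\xi(x,\uparrow)=b_x\}$ for type (U), and $\{\xi(x)=a_x\}$ for type (L). Then $\Gamma_x\subseteq\Gamma_x^\circ$ and $\PP(\Gamma_x^\circ)\le\delta_x$.

\begin{lemma}\label{logm}
If $\delta_x\le1/2$, then $\EE((\log Y_x^+)^2\mid\Gamma_x^\circ)\le c$. If also $\delta_{x-1}\le1/2$, then $\EE((\log Y_x^-)^2\mid\Gamma_x^\circ)\le c$.
\end{lemma}

\begin{proof}
All expectations in this proof are conditional on $\Gamma_x^\circ$. Since $(\log Y)^2\le Y+1/Y$, it suffices to bound the means of $Y_x^\pm$ and $1/Y_x^\pm$.

For type (U), $Y_x^+=1$. By reflection, $Z_{x-1}$ is a sum of $b_x$ independent geometric variables with mean $m^*=\delta_x(D(x-1)-1)$, and $\delta_x/2\le\delta_{x-1}m^*\le\delta_x$. This gives $\EE Y_x^-\le2$. If $b_x=1$, then $Y_x^-\ge1$. If $b_x\ge2$, then
\[
\EE\frac1{Z_{x-1}+1}=\int_0^1\frac{ds}{(1+m^*s)^{b_x}}\le1\wedge\frac1{(b_x-1)m^*}\le1\wedge\frac{4\delta_{x-1}}{h_x},
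\]
so $\EE(1/Y_x^-)\le5$.

For type (L), let $z\in\{x-1,x\}$ with $\delta_z\le1/2$. By \eqref{pair}, $Z_z$ is binomial with parameters $a_x-1$ and $w=(D(z)-1)/(g_x-1)$. Here $\delta_zw\asymp1/g_x$, since $g_x\ge D(z)\ge2$. As in \eqref{bin},
\[
\EE(Z_z+1)\le1+a_xw,\qquad \EE\frac1{Z_z+1}\le1\wedge\frac1{a_xw}\le\frac2{1+a_xw}.
\]
So the ratio $(Z_z+1)\delta_z/(\delta_z+a_x/g_x)$ and its reciprocal have means at most $c$. Both claims follow, because $h_x\asymp\delta_x+a_x/g_x$.
\end{proof}

Fix a block $V$. An \emph{atom} at $x\in V$ is an event $\alpha=\{Z_{x-1}=i,Z_x=j\}$ contained in $\Gamma_x$. For such an atom, write
\[
\pi_\alpha=\PP(\alpha),\qquad u_\alpha=(j+1)\delta_x,\qquad v_\alpha=(i+1)\delta_{x-1}.
\]
A pair of atoms $\alpha$ at $x$ and $\alpha'$ at $y>x$ is \emph{separated} if $t_y-t_x\ge2(u_\alpha\vee v_{\alpha'})$. This forces $y\ge x+2$. Apply \eqref{far} to $Z_x$ and $Z_{y-1}$. By the Markov property, a separated pair satisfies
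\begin{equation}\label{sep}
\frac{e^{-2}\pi_{\alpha'}}{t_y-t_x}\le\PP(\alpha'\mid Z_0,\dots,Z_x)\le\frac{2e\,\pi_{\alpha'}}{t_y-t_x}\qquad\text{on }\alpha .
\end{equation}
Given weights $\mu_\alpha$ on the atoms, let $\mu_x$ be their sum over the atoms at $x$, and put
\[
\cE_1(\mu)=\sum_{(\alpha,\alpha')\text{ separated}}\frac{\mu_\alpha\mu_{\alpha'}}{t_y-t_x}.
\]

\begin{lemma}\label{scale}
If $0\le\mu_\alpha\le\pi_\alpha$ for all atoms, then $|\cE_1(\mu)-\cE_0(\mu)|\le c|\mu|$.
\end{lemma}

\begin{proof}
\emph{Step 1: a function that represents $\mu$.} Distinct atoms at $x$ have distinct values of $i$. In increasing order of $i$, lay intervals $J_\alpha$ of length $\pi_\alpha$ end to end, starting at $t_x$. Since $\pi_x\le\delta_x$ and $\PP(Z_{x-1}\le i)\le(i+1)\delta_{x-1}$,
\begin{equation}\label{core}
J_\alpha\subseteq[t_x,\ t_x+(\delta_x\wedge v_\alpha)].
\end{equation}
In particular, no two of these intervals overlap. Let $F=\sum_\alpha(\mu_\alpha/\pi_\alpha)1_{J_\alpha}$, and let $F^*$ be its uncentered Hardy--Littlewood maximal function. The $L^2$ maximal inequality gives
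\begin{equation}\label{max}
\int(F^*)^2\le c\int F^2=c\sum_\alpha\frac{\mu_\alpha^2}{\pi_\alpha}\le c|\mu| .
\end{equation}
Write $F_z(\ell)$ for the average of $F$ over $[t_z-3\ell,t_z+3\ell]$.

\emph{Step 2: the pairs counted in only one sum.} Expand $\cE_0$ as a sum over pairs of atoms. Let $\alpha$ at $x$ and $\alpha'$ at $y>x$ be a pair that appears in exactly one of $\cE_0$ and $\cE_1$. Put $s=(t_y-t_x)/2$, so that $\delta_{y-1}/2\le s<1/2$. Then $s$ is at least one of the numbers $h_x\vee h_y$ and $u_\alpha\vee v_{\alpha'}$, and is less than the other. Hence $s$ lies between $u_\alpha$ and $h_x$, or between $v_{\alpha'}$ and $h_y$. Assign the pair to $\alpha$ in the first case, and to $\alpha'$ otherwise. In all cases $s\ge\delta_y\wedge v_{\alpha'}$, so \eqref{core} gives $J_\alpha\cup J_{\alpha'}\subseteq[t_x,t_x+3s]$.

Let $\ell(s)$ be the power of $2$ with $s\le\ell(s)<2s$. For an atom $\alpha$ at a site $z$, let $\mathcal L_\alpha$ be the set of values $\ell(s)$ over those $s\in(0,1/2)$ for which
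\begin{enumerate}
\item[(a)] $s$ lies between $u_\alpha$ and $h_z$, or
\item[(b)] $s$ lies between $v_\alpha$ and $h_z$, and $s\ge\delta_{z-1}/2$.
\end{enumerate}
Among the pairs assigned to $\alpha$ with $\ell(s)=\ell$, the partners of $\alpha$ have total weight at most $6\ell F_z(\ell)$, and the denominators exceed $\ell$. Therefore
\begin{equation}\label{err}
|\cE_1(\mu)-\cE_0(\mu)|\le6\sum_{z\in V}\ \sum_{\alpha\text{ at }z}\mu_\alpha\sum_{\ell\in\mathcal L_\alpha}F_z(\ell).
\end{equation}

\emph{Step 3: the terms with $\ell\ge\delta_z$.} Such terms exist only if $\delta_z\le1/2$. They satisfy $F_z(\ell)\le M_z:=\inf_{[t_z,t_{z+1}]}F^*$. Let $N_\alpha$ be the number of $\ell\in\mathcal L_\alpha$ with $\ell\ge\delta_z$. Evaluate $Y_z^\pm$ on $\alpha$.

Case (a) yields at most $2+|\log_2Y_z^+|$ values of $\ell$. In case (b) we have $s\ge d/2$, where $d=\delta_z\vee\delta_{z-1}$. Thus $s$ lies, up to a factor $2$, between $v_\alpha\vee d\asymp v_\alpha+\delta_z$ and $h_z\vee d\asymp h_z+\delta_{z-1}$. So case (b) yields at most $c+|\log_2Y_z^-|$ values, and at most one if $\delta_{z-1}>1/2$. By Lemma \ref{logm},
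\[
\sum_{\alpha\text{ at }z}\pi_\alpha N_\alpha^2\le c\,\PP(\Gamma_z^\circ)\le c\,\delta_z .
\]
The Cauchy--Schwarz inequality and \eqref{max} now give
\[
\sum_z\sum_{\alpha\text{ at }z}\mu_\alpha N_\alpha M_z\le\Big(\sum_\alpha\frac{\mu_\alpha^2}{\pi_\alpha}\Big)^{1/2}\Big(c\sum_z\delta_zM_z^2\Big)^{1/2}\le c|\mu| .
\]

\emph{Step 4: the terms with $\ell<\delta_z$.} Since $\delta_z\le u_\alpha\wedge h_z$, such a term comes from case (b) and has $v_\alpha\le\ell$. By \eqref{core}, $J_\alpha\subseteq[t_z,t_z+\ell]$. For given $z$ and $\ell$, these atoms therefore have total weight at most $6\ell F_z(\ell)$. Moreover $F_z(\ell)\le F^*$ on $[t_z+\ell/2,t_z+\ell)$, and these intervals are disjoint as $z$ and $\ell<\delta_z$ vary. So these terms of the triple sum in \eqref{err} add up to at most
\[
6\sum_z\sum_{\ell<\delta_z}\ell F_z(\ell)^2\le12\int(F^*)^2\le c|\mu| .\qedhere
\]
\end{proof}

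\section{Proof of Theorem \ref{main}}\label{s5}

Fix $V=V_k$. We may assume that $\pi_x>0$ for some $x\in V$, since otherwise all terms in \eqref{block} vanish.

\emph{Upper bound.} For an atom $\alpha$ at $x$, let $\nu_\alpha$ be the probability that $\alpha$ occurs and $x=\min(C\cap V)$. These events are disjoint, and the one attached to $\alpha$ is determined by $Z_0,\dots,Z_x$. We have $\nu_\alpha\le\pi_\alpha$ and $|\nu|=\PP(C\cap V\ne\emptyset)$. For each atom $\alpha'$ at $y$, \eqref{sep} gives
\[
\pi_{\alpha'}\ge e^{-2}\pi_{\alpha'}\sum_{\alpha:\ (\alpha,\alpha')\text{ separated}}\frac{\nu_\alpha}{t_y-t_x}.
\]
Multiplying by $\nu_{\alpha'}/\pi_{\alpha'}$ and summing, we get $\cE_1(\nu)\le e^2|\nu|$. Lemmas \ref{scale} and \ref{energy} then give $\cT(\nu)\le c|\nu|$. By Lemma \ref{net}(ii), $|\nu|\le cW_k$.

\emph{Lower bound.} Take $\mu$ from Lemma \ref{net}(i). Write $\mu_x=f_x\pi_x$ with $0\le f_x\le1$, and put $\mu_\alpha=f_x\pi_\alpha$ for the atoms at $x$. By Lemmas \ref{energy} and \ref{scale}, $\cE_1(\mu)\le c|\mu|$. Let
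\[
N=\sum_{x\in V}f_x1_{\Gamma_x},\qquad\text{so that}\quad\EE N=|\mu|=W_k .
\]
The pairs of sites with $|x-y|\le1$ contribute at most $3|\mu|$ to $\EE N^2$. The rest of $\EE N^2$ is twice the sum of $f_xf_y\PP(\alpha\cap\alpha')$ over atoms $\alpha$ at $x$ and $\alpha'$ at $y\ge x+2$.

By \eqref{sep}, the separated pairs contribute at most $2e\,\cE_1(\mu)$ to this sum. For the pairs with $t_y-t_x<2u_\alpha$, bound $f_y$ by $1$ and condition on $\alpha$. The Markov property and the first estimate of Lemma \ref{near} bound their contribution by $c\sum_\alpha\mu_\alpha=c|\mu|$. For the pairs with $t_y-t_x<2v_{\alpha'}$, bound $f_x$ by $1$, condition on $\alpha'$, and use the second estimate. Hence $\EE N^2\le c|\mu|$, and
\[
\PP(C\cap V\ne\emptyset)\ge\PP(N>0)\ge\frac{(\EE N)^2}{\EE N^2}\ge c^{-1}W_k .
\]

This proves \eqref{block}. The last assertion of the theorem follows from the first Borel--Cantelli lemma and Proposition \ref{bc}, applied to $H_k=\{C\cap V_k\ne\emptyset\}$. \qed

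\section{The series test: proof of Theorem \ref{series}}\label{s6}

We first show that
\begin{equation}\label{Wb}
\frac15\sum_{x\in V_k}\frac{\delta_x}{\Phi(x)}\le W_k\le\frac8{\varphi_k},\qquad\text{where }\varphi_k=\min_{x\in V_k}\Phi(x).
\end{equation}

For the left inequality, let $\mu_x=\delta_x/\Phi(x)\le\pi_x$. For a dyadic interval $I$, the sites with $I_x\subseteq I$ have $t_x\in I$ and $\delta_x\le|I|$, so their $\delta_x$ sum to at most $2|I|$. By the Cauchy--Schwarz inequality,
\[
\frac{\mu(I)^2}{|I|}\le2\sum_{x:\,I_x\subseteq I}\frac{\delta_x}{\Phi(x)^2}.
\]
The number of dyadic intervals containing $I_x$ is at most $1+\log_2(1/\bar h_x)\le2\Phi(x)$. Thus $\cT(\mu)\le4|\mu|$, and Lemma \ref{net}(ii) gives $|\mu|\le5W_k$.

For the right inequality we may assume $W_k>0$, so that $\varphi_k<\infty$. Take $\mu$ from Lemma \ref{net}(i). The sites with $\delta_x/\pi_x\ge\varphi_k/2$ have total weight at most $4/\varphi_k$, because $\sum_{x\in V_k}\delta_x\le2$. If they carry at least half of $|\mu|=W_k$, we are done.

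Otherwise, the sites with $h_x\le e^{-\varphi_k/2}$ carry weight at least $W_k/2$. For each integer $n\in[0,\varphi_k/2]$, these sites have $|I_x|\le2^{-n}$. Hence
\[
\sum_{|I|=2^{-n}}\frac{\mu(I)^2}{|I|}\ge\Big(\sum_{|I|=2^{-n}}\mu(I)\Big)^2\ge\frac{W_k^2}4 .
\]
Summing over $n$ gives $W_k\ge\cT(\mu)\ge\varphi_kW_k^2/8$, which completes the proof of \eqref{Wb}.

Part (i) follows from Theorem \ref{main} and the left inequality in \eqref{Wb}. For part (ii), note that the $\delta_x$ in two consecutive blocks sum to at least $1$. Under the first alternative of the hypothesis, for large $k$,
\[
\frac1{\varphi_k}\le K\sum_{x\in V_{k-2}\cup V_{k-1}}\frac{\delta_x}{\Phi(x)} .
\]
Under the second, the same holds with $V_{k+1}\cup V_{k+2}$. So convergence of \eqref{new} implies $\sum_kW_k<\infty$, and Theorem \ref{main} applies. \qed

\section{Applications: proofs of the corollaries and of Proposition \ref{counter}}\label{s7}

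\subsection{Proof of Corollary \ref{const}}

(i) Every cutpoint is a weak cutpoint, and $\{|C(*,1)|=\infty\}$ has probability $0$ or $1$ by Theorem \ref{main}. It therefore suffices to show that, for $n\ge2$,
\begin{equation}\label{weak}
\PP(C_w\cap[n,\infty)\ne\emptyset)\le4\,\PP(C(*,1)\cap[n-1,\infty)\ne\emptyset).
\end{equation}
Let $T_z$ be the hitting time of $z$. Split a finite interval of sites $[n,n']$ into $\Lambda_1$, where $p_x\le1/2$, and $\Lambda_2$, where $p_x>1/2$.

The event $x=\min(C_w\cap\Lambda_1)$ is the intersection of an event determined at time $T_{x+1}$ with the event that $x-1$ is not visited afterwards. Given this event, $x$ is a cutpoint with probability
\[
\frac{r_x/R_x}{(r_{x-1}+r_x)/R_{x-1}}\ge q_x\ge\frac12 .
\]
The event $x=\max(C_w\cap\Lambda_2)$ depends only on the path after $T_{x+1}$. It is thus independent of $\{T_{x+1}=T_x+1\}$, which has probability $p_x>1/2$. When both occur, $x-1$ is a cutpoint. Summing over $x$ in each case and letting $n'\to\infty$ gives \eqref{weak}.

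(ii) We have $1-\delta_x\ge q_{x+1}$. By \eqref{law}, the prescription of each set $C(A,b)$ or $C(a,B)$ in \eqref{sets} then has $\pi_x\asymp\delta_x$ and $\bar h_x\asymp\delta_x$. By Lemma \ref{energy}, the functionals $\cT$ of any two such prescriptions are comparable. Take the weights of Lemma \ref{net}(i) for one of them, multiply them by a small constant, and insert them in Lemma \ref{net}(ii) for the other. This shows that the two sequences $(W_k)$ are comparable. The dichotomy follows from Theorem \ref{main} and part (i).

For cutpoints, $\Phi(x)=1+\log D(x)$. The terms of \eqref{old} with $D(n)>n^2$ are summable, and for the other terms $\Phi(n)\le1+2\log n$. So divergence of \eqref{old} implies divergence of \eqref{new}, and Theorem \ref{series}(i) applies.

(iii) The first part of \cite[Theorem 1.1]{cfrc} states that a transient walk with all $p_x\ge1/2$ almost surely has finitely many cutpoints if \eqref{old} converges. Changing finitely many $p_x$ changes neither $D(x)$ nor the law of $(Z_y)_{y\ge x}$ for large $x$. The claim now follows from (ii). \qed

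\begin{remark}
To compare cutpoints and strong cutpoints as in (ii), only $\inf p_x>0$ is needed. This covers \cite[Conjecture 1.1]{cfrc}, which asserts their equivalence when $p_x\ge1/2$. Some condition is necessary. If $D(x)=2$ for even $x$ and $D(x)=x^2+2$ for odd $x$, then there are infinitely many cutpoints by Theorem \ref{series}(i). But $\sum1/g_x<\infty$, so every $C(a,*)$ is finite.
\end{remark}

\subsection{Proof of Corollary \ref{four}}

Fix $\lambda>0$. Use type (U) with $b_x=b$ and $A_x=\{a:\ a\ge\lambda\log t_x/\log(1/q)\}$. By \eqref{law} and $1-\delta_x\ge q_{x+1}$,
\[
D(x)\pi_x=t_x^{-\lambda+o(1)} .
\]
If $\lambda>1$, then $\sum_x\pi_x<\infty$, and $C$ is almost surely finite.

If $\lambda<1$, then $\Phi(x)\le t_x+\log D(x)$ for large $x$. Suppose that \eqref{new} converges. Treating the sites with $D(x)>x^2$ separately, we get $\sum_x\delta_x/(t_x+2\log x)<\infty$. Kronecker's lemma gives $t_x=o(t_x+2\log x)$, that is, $t_x=o(\log x)$. Then \eqref{old} converges, contrary to the assumption. So \eqref{new} diverges, and $C$ is almost surely infinite. Letting $\lambda\to1$ from both sides finishes the proof. \qed

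\subsection{Proof of Corollary \ref{ex}}

Take $\Gamma_x=\{\xi(x)=a_x\}$, so that $\pi_x=g_x^{-1}(1-g_x^{-1})^{a_x-1}$.

(i) Here $D(x)=x+1$ and $g_x=2x$ for $x\ge2$. If $a_x\le f_1(x)$, then $\Phi(x)\le c\log x\log\log x$ for large $x$, and \eqref{new} diverges. If $a_x\ge f_\lambda(x)$ with $\lambda>1$, then $\pi_x\le c/(x\log x(\log\log x)^\lambda)$, which is summable.

(ii) By \cite[Lemma 1]{ww}, $D(x)\asymp x(\log\log x)^\beta$. Hence $D(x)\pi_x\asymp1$ and $\Phi(x)\asymp\log x/(\log\log x)^\lambda$ for large $x$. The last function is eventually increasing, so both parts of Theorem \ref{series} apply. The series $\sum1/(x\log x(\log\log x)^{\beta-\lambda})$ diverges exactly when $\beta-\lambda\le1$. \qed

\subsection{Proof of Proposition \ref{counter}}

We construct $D$ in stages $k=3,4,\dots$. Put $d_k=k\log k$ and $\varepsilon_k=(\log k)^{-1/2}$. In stage $k$, the sequence starts at $d_k$ and is multiplied by $1+\varepsilon_k$ at each step until it first reaches a value $M_k\ge e^{k^2}$. It stays at $M_k$ for $\lceil M_k\rceil$ sites. It is then divided by $1+\varepsilon_k$ at each step, for as long as the result exceeds $d_{k+1}$.

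The constant part of stage $k$ contributes between $1$ and $2$ to $\sum1/D(x)$, and the two geometric parts contribute at most $c/(\varepsilon_kd_k)$. So $D$ defines a transient walk. Since $D(x)\to\infty$ and $D(x+1)/D(x)\to1$, we have $\rho_x\to1$.

The first sites of different stages lie in different blocks, and that of stage $k$ is a cutpoint with probability $1/d_k$. As $\sum1/d_k=\infty$, Proposition \ref{bc} gives infinitely many cutpoints almost surely.

On the other hand, $\Phi=1+\log D$, so stage $k$ contributes at most
\[
\frac{c}{k(\log k)^{3/2}}+\frac2{k^2}
\]
to \eqref{new}. For $k\ge4$, the sites $n$ of stage $k$ satisfy $\log n\ge(k-1)^2$, so this stage contributes at most $c/k^2$ to \eqref{old}. Both series converge. \qed

\end{document}
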